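\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

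\title{Electrical networks, Grassmannians, and numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much information a matrix constrained by total positivity can carry at finite precision. Response matrices of planar electrical networks, totally non-negative matrices and points of the totally non-negative Grassmannian depend on order $n^2$ parameters, and a positivity test inspects that many minors. Our first result is an inequality between minors which prevents two crossing blocks of such a matrix from both having large numerical rank. Our second result is that every such matrix is, up to relative error $\eps$, a hierarchical matrix with $O(n\log(n/\eps))$ parameters. Nothing is assumed about the entries, the graph or the conductances. The bound is sharp: for large $n$ and $e^{-n}\le\eps\le 1/n$, the three spaces have metric entropy of order $n\log^2(1/\eps)$. In this range, order $n\log(1/\eps)$ power measurements are necessary and sufficient to determine a response matrix. We deduce that the discrete Calder\'on problem on a planar graph with $m$ edges is unstable at the rate $\exp(-cm/n)$, at every choice of conductances.
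\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}
A real matrix is \emph{totally non-negative} if none of its minors is negative, and \emph{totally positive} if all of them are positive \cite{GK}. Inequalities of the same kind define two more spaces. One is the \emph{totally non-negative Grassmannian} $\Gr_{\ge0}(k,n)$ of Postnikov \cite{Pos}. The other is the space of \emph{response matrices} of planar electrical networks with $n$ boundary nodes. By \cite{CdV,CIM}, these are the symmetric matrices with zero row sums whose \emph{circular minors} have prescribed signs. Lam \cite{L} embedded this space into $\Gr_{\ge0}(n-1,2n)$.

The exact theory of these spaces is well developed. Their dimensions are $n^2$, $k(n-k)$ and $\binom n2$, and there are \emph{positivity tests} consisting of that many minors, see \cite{FZ,Pos,KW,ALT}. Bychkov, Guterman and Kazakov \cite{BGK} identified the test by central circular minors with a seed in the cluster algebra of $\Gr(n-1,2n)$. One of their motivations is the network approach to the Calder\'on problem \cite{BDV,BDVM}, in which one measures a response matrix and recovers the conductances from it. Measurements have finite precision. So the underlying question is how many of the $\binom n2$ parameters can be seen at precision $\eps$, and whether some choice of graph or conductances makes most of them visible.

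The earlier answers that we know of either use additional structure or depend polynomially on $1/\eps$. Matrices coming from analytic kernels are compressed by the fast multipole method \cite{GR} and by hierarchical matrices \cite{HKS}. Cauchy, Vandermonde and positive Hankel matrices are handled through their displacement structure \cite{BT}. For discretized elliptic equations, low-rank blocks are obtained from explicit formulas \cite{CDGS} or from elliptic estimates, under hypotheses on the coefficients \cite{BH,Beb}. The exponential instability of the continuous Calder\'on problem is also derived from elliptic smoothing \cite{Man,KRS}. For networks with arbitrary conductances, spectral sparsification gives approximations with $O(n/\eps^2)$ edges \cite{BSS}, or with $O(n\log n/\eps^2)$ edges if the result is to be a minor of the original graph \cite{LS}. These last two bounds say nothing once $\eps<n^{-1/2}$.

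We show that total positivity alone forces exponential compressibility, and we find the sharp rate. Throughout, $\|\cdot\|$ is the Euclidean operator norm, $n\ge2$, $0<\eps\le1/2$, and $c,C$ denote positive absolute constants. The first result is the following \emph{crossing inequality} (see Theorem \ref{thm:crossing}).

\begin{theorem}\label{intro:crossing}
Let $T=\left(\begin{smallmatrix}T_{11}&T_{12}\\ T_{21}&T_{22}\end{smallmatrix}\right)$ be totally non-negative, with blocks of size $j\times j$. Then
\[
\det T_{12}\,\det T_{21}\le 2^{-j(j-1)/6}\,\|T\|^{2j}.
\]
\end{theorem}

The weaker bound with $\det T_{11}\det T_{22}$ on the right is a case of Skandera's inequalities \cite{Sk}. The new point is the exponent quadratic in $j$, which forces one of the two blocks to have an exponentially small singular value. It leads to the main result of the paper (see Theorem \ref{thm:compression}).

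\begin{theorem}\label{intro:compression}
Let $M$ be a totally non-negative $n\times n$ matrix, or the response matrix of a planar network with $n$ boundary nodes, or the matrix of a point of $\Gr_{\ge0}(k,n)$ in a standard chart. Then there is a matrix $\widetilde M$ with $\|M-\widetilde M\|\le\eps\|M\|$ which is specified by at most $Cn\log(n/\eps)$ numbers, and which can be applied to a vector in at most $Cn\log(n/\eps)$ arithmetic operations.
\end{theorem}

Let $\cR_n$ and $\cT_n$ be the sets of $n\times n$ response matrices and totally non-negative matrices of norm at most $1$. Write $H(\cK,\eps)$ for the logarithm of the least number of sets of diameter at most $\eps$ that cover $\cK$. The rate in Theorem \ref{intro:compression} is optimal in the following sense (see Theorem \ref{thm:entropy}).

\begin{theorem}\label{intro:entropy}
There is an absolute constant $\eps_0>0$ such that, for $e^{-n}\le\eps\le\eps_0$ and for $\cK$ equal to $\cR_n$, $\cT_n$ or $\Gr_{\ge0}(n,2n)$,
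\[
c\,n\log^2(1/\eps)\le H(\cK,\eps)\le C\,n\log^2(n/\eps).
\]
\end{theorem}

We give two applications to networks. The number $g^TMg$ is the power dissipated when the boundary voltage $g$ is applied. A short list of such numbers determines $M$ (see Theorem \ref{thm:measure}).

\begin{theorem}\label{intro:measure}
There are $m\le Cn\log(n/\eps)$ boundary voltages, depending only on $n$ and $\eps$, whose powers determine every $M\in\cR_n$ up to error $\eps$. For $e^{-n}\le\eps\le\eps_0$, no list of fewer than $cn\log(1/\eps)$ continuous functions of $M$ does so.
\end{theorem}

The second application shows that no planar graph and no choice of conductances avoids exponential instability (see Theorem \ref{thm:instability}).

\begin{theorem}\label{intro:instability}
Consider any planar network with $n$ boundary nodes, $m\ge1$ edges and response matrix $M$. There are two other choices of conductances, both within a factor $2$ of the given ones, which differ from each other by a factor $4$ on some edge, and whose response matrices differ by at most $4n\,e^{-cm/n}\|M\|$.
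\end{theorem}

Finally, the tests of \cite{KW,ALT,BGK} need order $n$ digits of precision on every input that passes them, see Corollary \ref{cor:tests}.

\subsection{Motivation}
It is useful to compare two ways of compressing a matrix whose indices lie on a circle. The classical one runs as follows.
\begin{itemize}
\item Analyticity or elliptic regularity shows that the block formed by two arcs has small numerical rank whenever the arcs are far apart compared with their lengths.
\item So at each scale only the blocks next to the diagonal need to be subdivided, and their number is linear in the number of arcs.
\item The remaining blocks are stored in nested low-rank form.
\end{itemize}
The first step is false for general networks. If node $i$ is joined to node $n+1-i$ by a unit wire for each $i$, then distant arcs form blocks all of whose singular values equal $1$. Our construction replaces distance by planarity.
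\begin{itemize}
\item Call two arcs a heavy pair if their block has large numerical rank. The crossing inequality shows that two heavy pairs never cross.
\item So at each scale the heavy pairs form an outerplanar graph. This graph depends on the matrix, but it again has a linear number of edges.
\item A stronger form of this count bounds the number of nested bases that are needed.
\end{itemize}
The only algebraic input is the three-term Grassmann--Pl\"ucker relation, which is also the exchange relation behind the positivity tests in \cite{ALT,BGK}. There it is used to propagate the sign of a minor. Here we apply the inequality between the arithmetic and geometric means to it, and add up the gain over all solid minors.

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the three spaces and places them in one class of matrices. Section \ref{sec:crossing} proves the crossing inequality. Section \ref{sec:hier} describes the hierarchical format and the heavy pairs. The remaining theorems are proved in Section \ref{sec:main}, and Section \ref{sec:discussion} lists what is left open. Appendix \ref{app:cube} constructs the matrices used for the lower bounds, and Appendix \ref{app:count} proves a counting lemma.

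\section{Preliminaries}\label{sec:prelim}

\subsection{Electrical networks}
A \emph{planar network} is a finite graph drawn in a disk, with boundary nodes $1,\dots,n$ placed clockwise on the boundary circle and a conductance $\omega_{ab}>0$ on each edge $ab$. Its \emph{response matrix} $M(\omega)$ is the symmetric matrix defined by
\[
g^TM(\omega)g=\min\sum_{ab}\omega_{ab}\bigl(U(a)-U(b)\bigr)^2,
\]
where the minimum is over all functions $U$ on the vertices that agree with $g$ on the boundary nodes. Thus $M(\omega)$ is positive semidefinite, and
\begin{equation}\label{eq:rayleigh}
\omega'\le t\omega\quad\Longrightarrow\quad M(\omega')\preceq tM(\omega).
\end{equation}
In particular, $M(\omega)$ is continuous in $\omega$.

\begin{definition}
Tuples $P=(p_1,\dots,p_l)$ and $Q=(q_1,\dots,q_l)$ in $[n]=\{1,\dots,n\}$ form a \emph{circular pair} if $p_1,\dots,p_l,q_l,\dots,q_1$ are distinct and in clockwise order. The matrix $M(P;Q)=(M_{p_iq_j})$ is a \emph{circular submatrix} of $M$, and its determinant is a \emph{circular minor}.
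\end{definition}

\begin{theorem}[\cite{CIM}]\label{thm:CIM}
A symmetric matrix $M$ with zero row sums is the response matrix of a planar network if and only if $\det(-M(P;Q))\ge0$ for all circular pairs.
\end{theorem}

A response matrix is \emph{circular totally positive} if all these inequalities are strict.

\subsection{Totally non-negative matrices and Grassmannians}
The space $\Gr_{\ge0}(k,n)$ consists of the $k$-dimensional subspaces $X\subset\R^n$ whose Pl\"ucker coordinates $\Delta_I$ can all be chosen non-negative. If $\Delta_I\ne0$, then $X$ is the row span of a unique matrix $Y$, with rows indexed by $I$, that has the identity in the columns $I$. The \emph{matrix of $X$ in the chart $I$} is the $n\times n$ matrix with entries $Y_{pq}$ for $p\in I$, $q\notin I$, and zeros elsewhere. These entries are, up to sign, ratios $\Delta_{I'}/\Delta_I$.

\begin{definition}
An $n\times n$ matrix is \emph{admissible} if each of its circular submatrices can be made totally non-negative by changing the signs of some rows and columns. We write $\cA_n$ for the set of admissible matrices of norm at most $1$.
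\end{definition}

\begin{lemma}\label{lem:examples}
The following matrices are admissible:
\begin{enumerate}
\item the response matrix of a planar network;
\item for a totally non-negative $n\times n$ matrix $T$, the $2n\times2n$ matrix with entries $M_{i,2n+1-j}=T_{ij}$ and zeros elsewhere;
\item the matrix of a point of $\Gr_{\ge0}(k,n)$ in any chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every minor of a circular submatrix is a circular minor, so $-M(P;Q)$ is totally non-negative by Theorem \ref{thm:CIM}.

(2) Zero rows and columns do not affect total non-negativity. So consider only the elements of $P$ that are at most $n$ and the elements of $Q$ that exceed $n$, and suppose that both kinds occur. The arc from $p_1$ to $p_l$ cannot contain all of $[n+1,2n]$, so these elements of $P$ come in increasing order. In the same way these elements of $Q$ come in decreasing order. They therefore select a submatrix of $T$.

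(3) Moving the first column of $Y$ to the end and multiplying it by $(-1)^{k-1}$ preserves $\Gr_{\ge0}(k,n)$. It rotates the indices of $M$ and changes at most the sign of a row or a column. So we may assume $p_1<\dots<p_l<q_l<\dots<q_1$. Put $\alpha(x)=|I\cap[1,x]|$. Let $P'\subset P\cap I$ and $Q'\subset Q\setminus I$ be subtuples of equal length. In the identity block of $Y$, replace each column of $P'$ by the corresponding column of $Q'$. The resulting determinant is $\det M(P';Q')$. Now sort the columns, treating the innermost pair $(p,q)$ first. Each pair takes $\alpha(q)-\alpha(p)$ transpositions, so
\[
\frac{\Delta_{(I\setminus P')\cup Q'}}{\Delta_I}=\det M(P';Q')\prod_{x\in P'\cup Q'}(-1)^{\alpha(x)}.
\]
Hence $M(P;Q)$ becomes totally non-negative when the row or column with index $x$ is multiplied by $(-1)^{\alpha(x)}$.
\end{proof}

\begin{remark}
Other admissible matrices include the boundary spin correlations of a planar ferromagnetic Ising model \cite{Lis}, and the Dirichlet-to-Neumann map of a $C^2$ conductivity on a disk tested against non-negative functions supported on disjoint arcs \cite{IM}. Theorem \ref{thm:compression} applies to them at every temperature and every contrast.
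\end{remark}

\subsection{Singular values}
We write $\sigma_1(Y)\ge\sigma_2(Y)\ge\cdots$ for the singular values of $Y$, continued by zeros, and $Y_{A,B}$ for the submatrix with rows $A$ and columns $B$. We use three standard facts.
\begin{itemize}
\item[(S1)] Passing to a submatrix, or multiplying by a matrix of norm at most $1$, does not increase any $\sigma_j$. If $\|Y\|\le1$, then all minors of $Y$ have absolute value at most $1$.
\item[(S2)] The squares of the $j\times j$ minors of $Y$ add up to at least $\sigma_j(Y)^{2j}$.
\item[(S3)] If $Y$ is partitioned into rectangular blocks $Y_i$, then $\|Y\|^2\le\sum_i\|Y_i\|^2$.
\end{itemize}
The distance between two subspaces is the norm of the difference of their orthogonal projections. If $X$ and $X'$ have matrices $M$ and $M'$ in the same chart, then
\begin{equation}\label{eq:gap}
\frac{\|M-M'\|}{\sqrt{1+\|M\|^2}\sqrt{1+\|M'\|^2}}\le\dist(X,X')\le\|M-M'\|.
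\end{equation}

\section{Circular minors, crossings, and singular values}\label{sec:crossing}

\subsection{Solid minors}
A square submatrix is \emph{solid} if its rows are consecutive and its columns are consecutive. Let $B$ be a solid submatrix of size $l+1\ge2$ in a totally positive matrix. Denote by $B_{NW},B_{NE},B_{SW},B_{SE}$ the solid minors of size $l$ in the four corners of $B$. Denote by $B_\circ$ its central solid minor of size $l-1$, where an empty minor equals $1$. The Grassmann--Pl\"ucker (Desnanot--Jacobi) relation reads
\[
B_{NW}B_{SE}=B_{NE}B_{SW}+B_\circ\det B.
\]
Put
\[
\xi(B)=\log\frac{B_{NW}B_{SE}}{B_{NE}B_{SW}},\qquad
\zeta(B)=\log\frac{B_{NW}B_{SE}}{B_\circ\det B}.
\]
Then $e^{-\xi}+e^{-\zeta}=1$, and therefore
\begin{equation}\label{eq:amgm}
\xi(B)>0,\qquad\zeta(B)>0,\qquad\xi(B)+\zeta(B)\ge\log4.
\end{equation}
Each of $\xi$ and $\zeta$ telescopes along its own family of planes.

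\begin{lemma}\label{lem:telescope}
Let $T$ be a totally positive $m\times m$ matrix and let $1\le l<m$. Let $T^{NW}_l$, $T^{NE}_l$, $T^{SW}_l$, $T^{SE}_l$ be its corner solid minors of size $l$. Let $T[a,b]$ be its principal submatrix on the interval $[a,b]$. Then
\begin{align}
\sum_{B\text{ of size }l+1}\xi(B)&=\log\frac{T^{NW}_l\,T^{SE}_l}{T^{NE}_l\,T^{SW}_l},\label{eq:tel1}\\
\sum_{a\le l<b}\zeta(T[a,b])&=\log\frac{\det T[1,l]\,\det T[l+1,m]}{\det T},\label{eq:tel2}\\
\sum_{a<b}\zeta(T[a,b])&=\log\frac{T_{1,1}T_{2,2}\cdots T_{m,m}}{\det T}.\label{eq:tel3}
\end{align}
\end{lemma}

\begin{proof}
Let $t(a,b)$ be the logarithm of the solid minor of size $l$ with upper left corner $(a,b)$. The terms of the first sum are the mixed differences
\[
t(a,b)+t(a+1,b+1)-t(a,b+1)-t(a+1,b),\qquad1\le a,b\le m-l.
\]
Only the four corner values survive the summation, which gives \eqref{eq:tel1}.

Next let $f(a,b)=\log\det T[a,b]$, with $f(a+1,a)=0$. Then
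\[
\zeta(T[a,b])=f(a,b-1)+f(a+1,b)-f(a,b)-f(a+1,b-1).
\]
Summing over $a\le l<b$ gives \eqref{eq:tel2}. Summing over $b>a$ for fixed $a$ gives $f(a,a)-f(a,m)+f(a+1,m)$, and then summing over $a$ gives \eqref{eq:tel3}.
\end{proof}

Positivity of these sums gives two known inequalities, see \cite{GK,Sk}.

\begin{corollary}\label{cor:classical}
Let $T$ be a square totally positive matrix.
\begin{enumerate}
\item If $T$ is cut into four square blocks of equal size, then $\det T_{12}\det T_{21}\le\det T_{11}\det T_{22}$.
\item If all minors of $T$ are at most $1$, then $\det T[a,b]\ge\det T$ for all $a\le b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is \eqref{eq:tel1} with $m=2l$. By \eqref{eq:tel2}, deleting the last rows and columns, or the first ones, cannot decrease the determinant when all minors are at most $1$. Doing both gives (2).
\end{proof}

\begin{lemma}\label{lem:spread}
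If all solid minors of a totally positive $j\times j$ matrix $T$ lie in $[\eta,1]$, then $\eta\le2^{-j(j-1)/6}$.
\end{lemma}

\begin{proof}
Put $L=\log(1/\eta)$, and add up \eqref{eq:amgm} over all solid submatrices $B$ of size at least $2$. Their number is $\sum_{l=1}^{j-1}(j-l)^2=j(j-1)(2j-1)/6$.

By \eqref{eq:tel1}, the sum of $\xi(B)$ over each of the $j-1$ sizes is at most $2L$. The main diagonal of $B$ lies on exactly one of the $2j-1$ diagonals of $T$, and $B$ is a principal submatrix of the largest solid submatrix having that diagonal. By \eqref{eq:tel3}, the sum of $\zeta(B)$ over each diagonal is at most $L$. Hence
\[
\frac{j(j-1)(2j-1)}{6}\log4\le2(j-1)L+(2j-1)L\le2(2j-1)L,
\]
that is, $L\ge\frac{j(j-1)}6\log2$.
\end{proof}

\subsection{The crossing inequality}

\begin{theorem}\label{thm:crossing}
Let $T$ be a totally non-negative $2j\times2j$ matrix with $j\times j$ blocks $T_{11}$, $T_{12}$, $T_{21}$, $T_{22}$. Then $\det T_{12}\det T_{21}\le2^{-j(j-1)/6}\|T\|^{2j}$.
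\end{theorem}

\begin{proof}
Totally positive matrices are dense among totally non-negative ones \cite{Wh}, and the inequality is homogeneous. So we may assume that $T$ is totally positive and $\|T\|=1$. All its minors are then at most $1$. Put $\eta=\det T_{12}\det T_{21}$.

Let $I,J\subset[j]$ be intervals of equal length. Apply Corollary \ref{cor:classical}(1) to the submatrix with rows $I\cup(J+j)$ and columns $J\cup(I+j)$:
\[
\det T_{I,J}\ \ge\ \det T_{I,J}\,\det T_{J+j,\,I+j}\ \ge\ \det T_{I,\,I+j}\,\det T_{J+j,\,J}.
\]
The two factors on the right are principal solid minors of $T_{12}$ and of $T_{21}$. By Corollary \ref{cor:classical}(2) their product is at least $\eta$. Thus all solid minors of $T_{11}$ lie in $[\eta,1]$, and Lemma \ref{lem:spread} applies.
\end{proof}

\begin{proposition}\label{prop:sv}
Let $M\in\cA_n$, and let $A_1,A_2,A_3,A_4$ be disjoint arcs of $[n]$ in clockwise order. Then for all $j\ge1$,
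\[
\sigma_j(M_{A_1,A_3})\,\sigma_j(M_{A_2,A_4})\le n^2\,2^{-(j-1)/6}.
\]
\end{proposition}

\begin{proof}
We may assume that the left side is positive. Each of the two blocks has at most $n^{2j}$ minors of size $j$. By (S2) there are $j$-element subsets $S_i\subset A_i$ such that
\[
|\det M_{S_1,S_3}|\ge\bigl(\sigma_j(M_{A_1,A_3})/n\bigr)^j,\qquad
|\det M_{S_2,S_4}|\ge\bigl(\sigma_j(M_{A_2,A_4})/n\bigr)^j.
\]
Let $P$ list $S_1$ and then $S_2$ clockwise, and let $Q$ list $S_4$ and then $S_3$ counterclockwise. This is a circular pair. The off-diagonal blocks of $M(P;Q)$ are $M_{S_1,S_3}$ and $M_{S_2,S_4}$, up to the order of rows and columns. Changes of sign affect neither the norm nor the absolute values of minors. So Theorem \ref{thm:crossing} bounds the product of the two left sides by $2^{-j(j-1)/6}$. Now take $j$-th roots.
\end{proof}

\section{Hierarchical matrices}\label{sec:hier}

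\subsection{Background on nested bases}
We use a variant of the $\mathcal H^2$-matrices of \cite{HKS} in which an interval may carry several bases, as in the directional format of \cite{Bo}.

Let $N=2^dr$. For $0\le\ell\le d$, cut $[N]$ into $2^\ell$ equal intervals, the \emph{dyadic intervals of level $\ell$}. Those of level $d$ have length $r$ and are called \emph{leaves}. Any other dyadic interval has two halves, its \emph{children}.

\begin{definition}\label{def:shape}
A \emph{shape} assigns to each dyadic interval $A$ a partition $\cP(A)$ of $[N]$ into intervals. Each member of $\cP(A)$ is a union of dyadic intervals of the same level as $A$, and is marked either \emph{near} or \emph{far}. We require the following.
\begin{itemize}
\item[(H1)] Each near member of $\cP(A)$ is a single dyadic interval of the same level as $A$, and $A$ is one of them. Moreover, $B$ is near in $\cP(A)$ if and only if $A$ is near in $\cP(B)$.
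\item[(H2)] If $A'$ is a child of $A$, then each far member of $\cP(A)$ is contained in a far member of $\cP(A')$.
\end{itemize}
The \emph{size} of the shape is $s=\sum_A|\cP(A)|$.
\end{definition}

By (H2), if two intervals are near each other, then so are their parents. Hence $[N]\times[N]$ is partitioned into blocks $A\times B$ of two kinds. In a \emph{near block}, $A$ and $B$ are leaves that are near each other. In a \emph{far block}, $A$ and $B$ have the same level and are not near each other, but their parents are. There are at most $s$ near blocks and at most $4s$ far blocks.

\begin{definition}\label{def:hier}
A \emph{hierarchical matrix} of rank $r$ with a given shape is specified by the following matrices, all of norm at most $1$:
\begin{itemize}
\item $2r\times r$ matrices $E_{A,J}$ and $F_{A,J}$, for each non-leaf $A$ and each far $J\in\cP(A)$;
\item an $r\times r$ matrix $Z_{A,B}$, for each block $A\times B$.
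\end{itemize}
For far $J\in\cP(A)$ define an $|A|\times r$ matrix $U_{A,J}$ recursively. If $A$ is a leaf, it is the identity. If $A$ has children $A_1,A_2$, let $J_i\in\cP(A_i)$ be the far member containing $J$, and put
\begin{equation}\label{eq:nested}
U_{A,J}=\diag\bigl(U_{A_1,J_1},U_{A_2,J_2}\bigr)\,E_{A,J}.
\end{equation}
Define $V_{A,J}$ from the matrices $F$ in the same way. The hierarchical matrix $\widetilde M$ equals $Z_{A,B}$ on a near block. On a far block it equals
\[
\widetilde M_{A,B}=U_{A,J}\,Z_{A,B}\,V_{B,J'}^T,\qquad\text{where } B\subset J\in\cP(A),\quad A\subset J'\in\cP(B).
\]
\end{definition}

\begin{lemma}\label{lem:format}
A hierarchical matrix of rank $r$ whose shape has size $s$ has at most $9sr^2$ real parameters, and can be applied to a vector in $O(sr^2)$ operations. If each of the matrices $E,F,Z$ is moved by at most $\eta$ within the unit ball, then $\widetilde M$ moves by at most $\sqrt{5s}\,(2d+1)\eta$.
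\end{lemma}

\begin{proof}
The count of parameters is immediate. To compute $\widetilde Mx$, first find all the vectors $V_{B,J'}^Tx_B\in\R^r$ by the recursion, going up from the leaves. Next, multiply by each $Z_{A,B}$ of a far block and add the result to a vector in $\R^r$ attached to $(A,J)$. Then go down the tree: multiply the vector attached to $(A,J)$ by $E_{A,J}$, and add its two halves to the vectors attached to $(A_1,J_1)$ and $(A_2,J_2)$. Finally, at each leaf add up the attached vectors and the contributions of the near blocks. There are $O(s)$ steps, each of cost $O(r^2)$.

By \eqref{eq:nested} and induction, each $U$ and $V$ has norm at most $1$ and moves by at most $d\eta$. So each block moves by at most $(2d+1)\eta$, and (S3) gives the last claim.
\end{proof}

\subsection{Heavy pairs}\label{sec:heavy}
Fix $M\in\cA_n$ and $0<\delta<1$, and put
\begin{equation}\label{eq:r}
r=\lceil12\log_2(n/\delta)\rceil.
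\end{equation}
Extend $M$ by zero rows and columns to size $N\ge n$.

\begin{definition}
Disjoint intervals $A,B\subset[N]$ form a \emph{heavy pair} if $\sigma_{r+1}(M_{A,B})>\delta$ or $\sigma_{r+1}(M_{B,A})>\delta$. Otherwise they form a \emph{light pair}.
\end{definition}

By (S1), a light pair stays light when its intervals are shrunk.

\begin{lemma}\label{lem:noncross}
There are no disjoint intervals $A_1<A_2<A_3<A_4$ such that $\{A_1,A_3\}$ and $\{A_2,A_4\}$ are both heavy.
\end{lemma}

\begin{proof}
Otherwise one of $M_{A_1,A_3}$, $M_{A_3,A_1}$ and one of $M_{A_2,A_4}$, $M_{A_4,A_2}$ both have $\sigma_{r+1}>\delta$. The four possibilities correspond to the four cyclic rotations of the arcs $A_i\cap[n]$ in Proposition \ref{prop:sv}. In each case the product of the two singular values is at most $n^22^{-r/6}\le\delta^2$, a contradiction.
\end{proof}

We need to count heavy pairs in which one of the two intervals may be long.

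\begin{lemma}\label{lem:count}
Cut $[N]$ into $m$ intervals, called parts. For each part $A$, let $\cJ_A$ be a family of pairwise disjoint intervals, each of which is a union of parts and forms a heavy pair with $A$. Then $\sum_A|\cJ_A|\le6m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:noncross}, the members of the families $\cJ_A$ that lie to the right of $A$ satisfy the hypothesis of Lemma \ref{lem:comb} in Appendix \ref{app:count}. So there are at most $3m$ of them. After a reflection, the same holds for those that lie to the left.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Compression of admissible matrices}

\begin{theorem}\label{thm:compression}
Let $M\in\cA_n$ and $r=\lceil12\log_2(5n^2/\eps)\rceil$. Suppose that $n>r$, and extend $M$ by zeros to the least size $N=2^dr\ge n$. Then there is a hierarchical matrix $\widetilde M$ of rank $r$, with a shape of size at most $30N/r$, such that $\|M-\widetilde M\|\le\eps$.
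\end{theorem}

Since $N<2n$, Lemma \ref{lem:format} shows that $\widetilde M$ has $O(nr)$ parameters and can be applied in $O(nr)$ operations. If $n\le r$, then $M$ itself has these properties. Together with Lemma \ref{lem:examples}, this gives Theorem \ref{intro:compression}.

\begin{proof}[Proof of Theorem \ref{thm:compression}]
\

\subsubsection{Outline of the proof}
Put $\delta=\eps/(5n)$, so that $r$ is given by \eqref{eq:r}. We build the shape from the root down, making the far members as long as possible subject to being light. Lemma \ref{lem:count} bounds its size. We then build the bases from the leaves up, by the usual nested truncation of singular value decompositions, as in \cite{Bo}.

\subsubsection{The shape}
We construct $\cP(A)$ so that every far member forms a light pair with $A$, and every near member other than $A$ forms a heavy pair with $A$. For the root, $\cP([N])$ consists of the single near member $[N]$.

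Let $A$ be a child of $\widehat A$. Start from $\cP(\widehat A)$. Keep its far members as far members; they are light with $\widehat A$, hence with $A$. Cut each near member into its two children. Mark such a child near if it equals $A$ or is heavy with $A$, and far otherwise. Then, for as long as possible, merge two adjacent far members whose union is light with $A$. The result is $\cP(A)$.

Property (H2) holds by construction. An interval that is heavy with $A$ cannot lie inside a far member. So the near members of $\cP(A)$ are exactly $A$ and the dyadic intervals of the same level that are heavy with $A$. This relation is symmetric, which gives (H1).

\subsubsection{The size of the shape}
Take two consecutive members of $\cP(A)$, neither of which is $A$. Their union is heavy with $A$. Indeed, if one of them is near, then it is already heavy, and if both are far, then they could not be merged.

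On each side of $A$, group the members into consecutive pairs, leaving out at most one. The unions of these pairs form a family $\cJ_A$ as in Lemma \ref{lem:count}, and $|\cP(A)|\le2|\cJ_A|+3$. Summing over the $2^\ell$ intervals of level $\ell$ gives at most $15\cdot2^\ell$. Summing over the levels gives
\[
s\le30\cdot2^d=30N/r.
\]

\subsubsection{The bases}
We choose the matrices $E_{A,J}$ so that every $U=U_{A,J}$ has orthonormal columns and satisfies
\begin{equation}\label{eq:basis}
\|(1-UU^T)M_{A,J}\|^2\le\bigl(|A|/r-1\bigr)\delta^2.
\end{equation}
For a leaf both sides vanish. Otherwise put $W=\diag(U_{A_1,J_1},U_{A_2,J_2})$. Since $J\subset J_1\cap J_2$, the induction hypothesis and (S3) give
\[
\|(1-WW^T)M_{A,J}\|^2\le\bigl(|A|/r-2\bigr)\delta^2.
\]
The pair $\{A,J\}$ is light, so $\sigma_{r+1}(W^TM_{A,J})\le\delta$ by (S1). Let the columns of $E=E_{A,J}$ be the first $r$ left singular vectors of $W^TM_{A,J}$, and put $U=WE$. Then
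\[
(1-UU^T)M_{A,J}=(1-WW^T)M_{A,J}+W(1-EE^T)W^TM_{A,J}.
\]
The two terms have orthogonal ranges, and the second has norm at most $\delta$. This proves \eqref{eq:basis}. The same construction for $M^T$ gives the matrices $F_{A,J}$ and $V_{A,J}$.

\subsubsection{The error}
On a near block put $Z_{A,B}=M_{A,B}$. On a far block put $Z_{A,B}=U^TM_{A,B}V$, where $U=U_{A,J}$ and $V=V_{B,J'}$ are as in Definition \ref{def:hier}. All these matrices have norm at most $1$. On a far block, \eqref{eq:basis} gives
\[
\|M_{A,B}-\widetilde M_{A,B}\|\le\|(1-UU^T)M_{A,B}\|+\|M_{A,B}(1-VV^T)\|\le2\delta\sqrt{N/r}.
\]
There are at most $5s\le150N/r$ blocks. Using (S3), $N<2n$ and $r\ge12$, we obtain
\[
\|M-\widetilde M\|\le2\sqrt{150}\;\delta N/r\le5n\delta=\eps.\qedhere
\]
\end{proof}

\begin{remark}
Let $M$ be the response matrix of a connected network, and let $\kappa$ be the ratio of its largest eigenvalue to its least positive one. Apply the theorem with $\eps/\kappa$, symmetrize, and compose on both sides with the projection onto vectors of zero sum. This gives $(1-\eps)M\preceq\widetilde M\preceq(1+\eps)M$, which is the kind of approximation considered in \cite{BSS,LS}, with $O(n\log(n\kappa/\eps))$ parameters.
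\end{remark}

\subsection{Metric entropy}
Put $\eps_0=e^{-56}$. By a \emph{cube} of dimension $D$ and side $\rho$ we mean an affine family of matrices parametrized by $D$ of its entries, each ranging independently over an interval of length $\rho$.

\begin{lemma}\label{lem:cubes}
If $e^{-n}\le\eps\le\eps_0$, then each of $\cR_n$ and $\cT_n$ contains a cube of side $\sqrt\eps$ and dimension at least $cn\log(1/\eps)$.
\end{lemma}

\begin{proof}
Put $b=\lfloor\frac1{28}\log(1/\eps)\rfloor$, so that $2\le b\le n$ and $e^{-14b}\ge\sqrt\eps$. We use the matrices $K'$ of Lemma \ref{lem:cauchy} in Appendix \ref{app:cube}.

Take any symmetric $K'$ of size $b$ as in that lemma. Form the matrix with off-diagonal entries $-K'_{pq}/8$ and zero row sums. It is a response matrix by Theorem \ref{thm:CIM}. Its norm is at most $\frac28(\pi^2/3+be^{-6b})<1$. These matrices form a cube of dimension $\binom b2$ and side $e^{-6b}/4\ge\sqrt\eps$. Place $\lfloor n/b\rfloor$ independently chosen networks of this kind on consecutive groups of $b$ boundary nodes, and leave the other nodes isolated. The union is planar, and we obtain a cube in $\cR_n$ of dimension $\lfloor n/b\rfloor\binom b2\ge nb/8$.

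For $\cT_n$, take $K'$ of size $2b$, with $P=(b+1,\dots,2b)$ and $Q=(b,\dots,1)$. The matrices $K'(P;Q)/8$ are totally positive, have norm less than $1$, and form a cube of dimension $b^2$ and side $e^{-12b}/4\ge\sqrt\eps$. A block diagonal matrix made of $\lfloor n/b\rfloor$ of them and a zero block lies in $\cT_n$.
\end{proof}

\begin{theorem}\label{thm:entropy}
If $\cK$ is $\cA_n$, $\cR_n$, $\cT_n$ or $\Gr_{\ge0}(k,n)$, then $H(\cK,\eps)\le Cn\log^2(n/\eps)$. If $\cK$ is $\cR_n$, $\cT_n$ or $\Gr_{\ge0}(n,2n)$, and $e^{-n}\le\eps\le\eps_0$, then $H(\cK,\eps)\ge cn\log^2(1/\eps)$.
\end{theorem}

\begin{proof}
The unit ball of a $D$-dimensional normed space has an $\eta$-net with at most $(3/\eta)^D$ points. Let $r$ be as in Theorem \ref{thm:compression} for the accuracy $\eps/4$. If $n\le r$, the upper bound for $\cA_n$ follows at once, with $D=n^2$.

Suppose $n>r$. A shape is determined by the list of lengths and marks of all its members. So there are at most $(2N+1)^{30N/r}\le e^{Cn}$ shapes of size at most $30N/r$, because $r\ge\log n$. For each shape, round every matrix $E,F,Z$ to an $\eta$-net of the corresponding unit ball, with $\eta=\eps/(Cn^2)$. By Lemma \ref{lem:format} this moves $\widetilde M$ by at most $\eps/4$, and there are at most $(3/\eta)^{Cnr}$ outcomes. Thus $\cA_n$ is covered by $\exp(Cn\log^2(n/\eps))$ balls of radius $\eps/2$.

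By Lemma \ref{lem:examples}, $\cR_n\subset\cA_n$, and $\cT_n$ embeds isometrically into $\cA_{2n}$. For a point of $\Gr_{\ge0}(k,n)$ choose the chart $I$ in which $\Delta_I$ is largest. Its matrix has entries of absolute value at most $1$, so it lies in $n\cA_n$. There are at most $2^n$ charts, so \eqref{eq:gap} gives $H(\Gr_{\ge0}(k,n),\eps)\le n\log2+H(\cA_n,\eps/n)$.

For the lower bounds, take a cube of dimension $D$ from Lemma \ref{lem:cubes}. On a set of diameter $\eps$, each matrix entry varies by at most $\eps$. Comparing volumes gives $H\ge D\log(\sqrt\eps/\eps)=\frac D2\log(1/\eps)$. Finally, the matrix in Lemma \ref{lem:examples}(2) is, up to fixed signs of its rows, the matrix of a point of $\Gr_{\ge0}(n,2n)$ in the chart $[n]$, see \cite[Section 3]{Pos}. By \eqref{eq:gap} this embedding of $\cT_n$ shrinks distances by a factor of at most $2$, so the same argument applies to $\Gr_{\ge0}(n,2n)$.
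\end{proof}

\begin{remark}
Planarity is essential. The Laplacians of the complete graph with conductances in $[0,\frac1{2n}]$ have norm at most $1$, and they form a cube of dimension $\binom n2$ and side $\frac1{2n}$. Without planarity the entropy is therefore of order $n^2\log(1/\eps)$ for $\eps\le(2n)^{-2}$.
\end{remark}

\subsection{Power measurements}
We pass from entropy to measurements by a random projection, in the manner of Hunt and Kaloshin \cite{HK}.

\begin{theorem}\label{thm:measure}
Put $\theta=(\eps/10n)^2$. There are $m\le C_0n\log(n/\eps)$ vectors $g_1,\dots,g_m\in\R^n$ of length at most $1$, with $C_0$ absolute, such that for all $M,M'\in\cR_n$,
\[
\max_i\,\bigl|g_i^T(M-M')g_i\bigr|\le\theta\quad\Longrightarrow\quad\|M-M'\|\le\eps.
\]
Conversely, let $e^{-n}\le\eps\le\eps_0$. If all fibers of a continuous map $\cR_n\to\R^m$ have diameter at most $\eps$, then $m\ge cn\log(1/\eps)$.
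\end{theorem}

\begin{proof}
Let $z$ be a standard Gaussian vector in $\R^n$, and let $Y\ne0$ be symmetric. Condition on all coordinates of $z$ in an eigenbasis of $Y$, except one whose eigenvalue is $\pm\|Y\|$. A set of the form $\{x:x^2\in[a,a+h]\}$ has length at most $2\sqrt h$, so
\[
\Pr\bigl(|z^TYz|\le t\bigr)\le2\sqrt{t/(\pi\|Y\|)}.
\]
Let $g$ be $z/\sqrt{2n}$ conditioned on $|z|^2\le2n$, an event of probability at least $1/2$. Then $|g|\le1$ and $\Pr(|g^TYg|\le t)\le4\sqrt{nt/\|Y\|}$. In particular, for $\|Y\|\ge\eps/2$,
\[
\Pr\bigl(|g^TYg|\le3\theta\bigr)\le\sqrt{\eps/n}.
\]

By Theorem \ref{thm:entropy} there is a $\theta$-net $\mathcal N\subset\cR_n$ with $\log|\mathcal N|\le Cn\log^2(n/\eps)$. Take independent copies $g_1,\dots,g_m$ of $g$, where $m$ is the least integer exceeding $4\log|\mathcal N|/\log(n/\eps)$. Then $|\mathcal N|^2(\eps/n)^{m/2}<1$. So the $g_i$ can be chosen such that every difference $Y$ of two net points with $\|Y\|\ge\eps/2$ satisfies $|g_i^TYg_i|>3\theta$ for some $i$.

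Now suppose $\|M-M'\|>\eps$. Net points within $\theta$ of $M$ and $M'$ are at distance at least $\eps/2$. Hence $|g_i^T(M-M')g_i|>3\theta-2\theta=\theta$ for some $i$.

For the converse, take a cube of dimension $D$ from Lemma \ref{lem:cubes}. If $m<D$, the Borsuk--Ulam theorem gives two opposite points of its boundary with the same image. They are at distance at least $\sqrt\eps>\eps$.
\end{proof}

\subsection{Instability of the discrete Calder\'on problem}
The next theorem is Theorem \ref{intro:instability} when $S$ is the set of all edges. It also covers the case in which the conductances outside $S$ are known.

\begin{theorem}\label{thm:instability}
Consider a planar network with $n$ boundary nodes and conductances $\omega$, and let $S$ be a non-empty set of its edges. There is a function $y$ on the edges, supported on $S$ and with $\max|y|=1$, such that
\[
\bigl\|M(2^{y}\omega)-M(2^{-y}\omega)\bigr\|\le4n\,e^{-c|S|/n}\,\|M(\omega)\|.
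\]
\end{theorem}

\begin{proof}
By \eqref{eq:rayleigh}, for $\max|y|=1$ both matrices are positive semidefinite of norm at most $2\|M(\omega)\|$. We may therefore assume $M(\omega)\ne0$ and normalize $\|M(\omega)\|=1/2$. Both matrices then lie in $\cR_n$, and their difference has norm at most $1$. Put
\[
\eps=n\exp\bigl(-|S|/(2C_0n)\bigr).
\]
If $\eps>1/2$, any $y$ gives a difference of at most $2\eps$, as required. Otherwise Theorem \ref{thm:measure} provides $m\le|S|/2$ vectors $g_i$. The map
\[
y\longmapsto\bigl(g_i^TM(2^y\omega)g_i\bigr)_{i\le m}
\]
is continuous on the boundary of $[-1,1]^S$, a sphere of dimension $|S|-1\ge m$. By the Borsuk--Ulam theorem it takes the same value at some $y$ and $-y$. For this $y$ the two response matrices differ by at most $\eps$.
\end{proof}

The critical graphs used in \cite{BDV,BGK} have $\binom n2$ edges, and their conductances are uniquely determined by the response matrix \cite{CIM}. For these graphs the bound is $4ne^{-c(n-1)/2}\|M\|$, at every choice of conductances.

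\subsection{Precision of positivity tests}

\begin{corollary}\label{cor:tests}
Let $n\ge4$. Every $n\times n$ response matrix $M$ lies within $2n\,2^{-n/48}\|M\|$ of a symmetric matrix with zero row sums that has a vanishing circular minor, and so fails every test for circular total positivity. On the other hand, there is a response matrix $M$ such that all symmetric matrices with zero row sums within $e^{-Cn}\|M\|$ of it are circular totally positive.
\end{corollary}

\begin{proof}
Let $\|M\|=1$ and $j=\lfloor n/4\rfloor$. Take four disjoint arcs $A_1,\dots,A_4$ of length $j$ in clockwise order. By Theorem \ref{thm:crossing}, one of the blocks $M_{A_1,A_3}$, $M_{A_2,A_4}$ has determinant at most $2^{-j(j-1)/12}$ in absolute value. Its least singular value $\sigma$ is therefore at most $2^{-(j-1)/12}\le2\cdot2^{-n/48}$. Make this block singular by a change of norm $\sigma$. Make the transposed change in the symmetric block, and restore the row sums on the diagonal. The total change has norm at most $(1+\sqrt j)\sigma\le n\sigma$.

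For the second claim, take the matrix with off-diagonal entries $-(p-q)^{-2}/8$ and zero row sums. It has norm less than $1$, and Lemma \ref{lem:cauchy} applies with $b=n$.
\end{proof}

\section{Discussion on sparse planar networks}\label{sec:discussion}

The matrix $\widetilde M$ in Theorem \ref{thm:compression} is built from singular vectors, which have entries of both signs. We have not shown that it can be chosen admissible. Doing so in the following strong form would express the theorem in terms of the cell decompositions of \cite{Pos,L}.

\begin{problem}\label{prob:planar}
Is every $M\in\cR_n$ within $\eps$ of the response matrix of a planar network with at most $n\log^C(n/\eps)$ edges? Is every point of $\Gr_{\ge0}(k,n)$ within $\eps$ of a positroid cell of dimension at most $n\log^C(n/\eps)$?
\end{problem}

For networks, the method of \cite{LS} preserves planarity, at a cost polynomial in $1/\eps$. By Theorem \ref{thm:measure}, for a positive answer it would be enough to find a small planar network in $\cR_n$ that reproduces $O(n\log(n/\eps))$ prescribed powers. This is a nonlinear analogue of the existence of positive quadrature formulas.

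Two quantitative questions also remain. Our upper and lower bounds match when $e^{-n}\le\eps\le n^{-c}$ and $n$ is large. For larger $\eps$ we do not know whether $\log(n/\eps)$ can be replaced by $\log(1/\eps)$. The exponent in Theorem \ref{thm:crossing} has the right order, since the matrix of Lemma \ref{lem:cauchy} with $b=4j$ gives an example with $\det T_{12}\det T_{21}\ge e^{-Cj^2}\|T\|^{2j}$. We have not tried to optimize the constant $1/6$.

\appendix

\section{A cube of circular totally positive matrices}\label{app:cube}

\begin{lemma}\label{lem:cauchy}
Let $b\ge2$, and let $K$ be a $b\times b$ matrix with $K_{pq}=(p-q)^{-2}$ for $p\ne q$. For every circular pair we have $\det K(P;Q)>0$ and $\|K(P;Q)^{-1}\|\le b^3e^{4b}$. Consequently, if $|K'_{pq}-K_{pq}|\le e^{-6b}$ for all $p\ne q$, then all circular minors of $K'$ are positive.
\end{lemma}

\begin{proof}
Let $(P;Q)$ have length $l$, and let $G$ be the Cauchy matrix with entries $(p_i-q_j)^{-1}$. Borchardt's identity \cite{Bor} states that $\det K(P;Q)=\det G\cdot\per G$, where $\per$ is the permanent.

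Choose an orientation-preserving real M\"obius map $\phi$, finite on $P\cup Q$, with
\[
\phi(q_l)<\dots<\phi(q_1)<0<\phi(p_1)<\dots<\phi(p_l).
\]
We have $(p-q)^{-2}=\phi'(p)\phi'(q)(\phi(p)-\phi(q))^{-2}$. So, up to positive row and column factors, $K(P;Q)$ has entries $(x_i+y_j)^{-2}$ with $0<x_1<\dots<x_l$ and $0<y_1<\dots<y_l$. Its determinant is positive by the formulas of Borchardt and Cauchy.

One of the sets $P,Q$ has no element of the other between its least and its greatest element. Hence the sign of $G_{ij}$ depends only on the row, or only on the column, and all terms of $\per G$ have the same sign. Let $G^{ij}$ be $G$ without row $i$ and column $j$. Then $|\per G|\ge|G_{ij}|\,|\per G^{ij}|$. Apply Borchardt's identity to $K(P;Q)$ and to its cofactor, and then Cauchy's formula for $G^{-1}$:
\[
\bigl|(K(P;Q)^{-1})_{ji}\bigr|\le\frac{|(G^{-1})_{ji}|}{|G_{ij}|}
=\frac{\prod_a|p_i-q_a|\,\prod_a|p_a-q_j|}{\prod_{a\ne i}|p_i-p_a|\,\prod_{a\ne j}|q_j-q_a|}.
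\]
The numerator is at most $b^{2l}$. The points are distinct integers, so each product in the denominator is at least $u!\,v!$ for some $u+v=l-1$, and hence at least $(l-1)!/2^{l-1}$. Thus each entry of the inverse is at most
\[
b^2\left(\frac{(2b)^{l-1}}{(l-1)!}\right)^2\le b^2e^{4b},
\]
and its norm is at most $b^3e^{4b}$.

Finally, $\|K'(P;Q)-K(P;Q)\|\le be^{-6b}$ and $b^4e^{-2b}<1$. So the segment from $K(P;Q)$ to $K'(P;Q)$ consists of invertible matrices, and the determinant keeps its sign.
\end{proof}

\section{Counting non-crossing families}\label{app:count}

When all the intervals below are single points, the lemma is the linear bound on the number of edges of an outerplanar graph. It is close in spirit to the linear bounds for matrices with an excluded pattern \cite{MT}.

\begin{lemma}\label{lem:comb}
For each $i\in[m]$, let $\cJ_i$ be a family of pairwise disjoint non-empty intervals of $[m]$ lying to the right of $i$. Suppose that there are no $J\in\cJ_i$ and $J'\in\cJ_{i'}$ with $i<i'<J<J'$. Then $\sum_i|\cJ_i|\le3m$.
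\end{lemma}

\begin{proof}
Let $\beta_i$ be the left endpoint of the last interval of $\cJ_i$, and put $\beta_i=0$ if $\cJ_i$ is empty. There are at most $m$ last intervals. Every other interval $J=[x,y]\in\cJ_i$ satisfies $y<\beta_i$, and we charge it in one of two ways.
\begin{enumerate}
\item If $\beta_h\le x$ for all $h$ with $i<h<x$, we charge $J$ to the point $x$.
\item Otherwise we charge $J$ to an index $h$ with $i<h<x$ for which $\beta_h$ is largest. Then $\beta_h>x$. Also $\beta_h\le y$, since otherwise $J$ and the last interval of $\cJ_h$ would violate the hypothesis. So $\beta_h\in J$.
\end{enumerate}

Suppose that two intervals receive the same charge of the first kind. They share their left endpoint $x$, so they belong to different families $\cJ_{i'}$ and $\cJ_i$, say with $i'<i$. But then $i'<i<x<\beta_i$, so the interval from $\cJ_{i'}$ falls under the second rule, a contradiction.

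Suppose that $J'=[x',y']\in\cJ_{i'}$ and $J=[x,y]\in\cJ_i$ receive the same charge $h$ of the second kind. Both contain $\beta_h$, so again they belong to different families, say with $i'<i$. Then $i'<i<h<x'$ and $\beta_i>y\ge\beta_h$. This contradicts the choice of $h$ for $J'$.

So each kind of charge is used at most $m$ times, and the total is at most $3m$.
\end{proof}

\end{document}
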